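\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\hh}{\mathbb H^2}
\newcommand{\hr}{\mathbb H^2\times\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\Sl}{\mathcal S}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Elementary proofs of the Slab Theorem\\ and the Halfspace Theorem in $\hr$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hauswirth, Menezes and Rodr\'iguez showed that no horizontal slab of $\hr$ contains a properly embedded annular end of constant mean curvature $0<H\le\frac12$. We deduce this from the maximum principle and a parity count. The proof only requires the mean curvature to stay between a positive constant and $\frac12$. We also give an elementary proof of their Halfspace Theorem.
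\end{abstract}

\section{Introduction}

Horizontal slabs of $\hr$ contain many surfaces of constant mean curvature (CMC). For $H=0$ there are the slices and the catenoids of Nelli and Rosenberg~\cite{NR02}. For $H>\frac12$ there are spheres, and cylinders around horizontal geodesics (see~\cite{Ma}). In the remaining range Manzano and Torralbo~\cite{MT1} found properly immersed examples of infinite topology. Hauswirth, Menezes and Rodr\'iguez~\cite{HMR} showed that, in this range, embedded annular ends do not occur.

\begin{theorem*}[Slab Theorem]
If a surface in $\hr$, with or without boundary, has constant mean curvature $0<H\le\frac12$ and a properly embedded annular end, then it lies in no slab $\hh\times[0,L]$. In particular, no such slab contains a properly embedded CMC surface of finite topology with $0<H\le\frac12$.
\end{theorem*}

Their proof uses a blow-up argument and tangent rotational graphs to produce long tubes in the end. The tubes are excluded with ideal Scherk graphs when $H<\frac12$, and with the horizontal catenoids of Daniel and Hauswirth when $H=\frac12$. Both families are handled through Daniel's correspondence.

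We use none of these steps, and there is no case distinction. Our barriers come from two explicit functions of one variable. The first shows that the end contains unbounded connected sets far away on both sides of some vertical plane. Joining them gives a loop that crosses a long vertical strip in this plane an odd number of times. The second shows that the number must be even. The mean curvature need not be constant for this argument.

The second result of~\cite{HMR} concerns surfaces on one side of a slice.

\begin{theorem*}[Halfspace Theorem]
A connected, properly embedded surface of finite topology in $\hh\times[0,+\infty)$ with constant mean curvature $0<H\le\frac12$ is a graph over a simply connected domain of $\hh$. If $H=\frac12$, the domain is all of $\hh$.
\end{theorem*}

Here we keep two ingredients of~\cite{HMR}: the loop obtained from a tangent rotational graph, which we reprove as Claim~\ref{cl:loop}, and Alexandrov reflection. One computation with the height and the angle function replaces the blow-up. It also gives entireness for $H=\frac12$, which~\cite{HMR} quotes from~\cite{HRS}.

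Several ideas come from elsewhere. The parity count is a variant of the linking argument in Meeks' plane separation lemma~\cite{Me}, which was adapted to $\hr$ for mean curvature above $\frac12$ in~\cite{NR06,EGR}. Manzano and Torralbo~\cite{MT2} used horizontal cylinders as barriers to show that no properly immersed CMC surface with $H\le\frac12$ stays at bounded distance from a horizontal geodesic; Proposition~\ref{prop} is a localized version of that result. Maximum principles for functions of the height and the angle go back to Payne and Philippin~\cite{PP}; see also~\cite{Ko} and, for product spaces, \cite{AEG,Ma}.

\section{Preliminaries}

We write $t$ for the height, $\pi:\hr\to\hh$ for the projection, and $\Sl_L=\hh\times[0,L]$. Functions on $\hh$ are also regarded as functions on $\hr$. Surfaces are smooth, and $H$ denotes the length of the mean curvature vector $\vec H$. Where $H>0$ we put $N=\vec H/H$ and $\nu=\langle N,\partial_t\rangle$. For the graph of a function $w$, the vector $2\vec H$ is the upward unit normal multiplied by
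\[
\Q(w)=\operatorname{div}\frac{Dw}{\sqrt{1+|Dw|^2}} .
\]
We use the following classical facts.
\begin{itemize}
\item[(a)] (Hopf's maximum principle~\cite{GT}.) If $\Q(v)\le\Q(w)$, then $w-v$ is constant near any interior local maximum. If two CMC surfaces have the same vector $\vec H\ne0$ at a common interior point, and one lies locally on one side of the other, then they coincide near that point. The same holds at a boundary point near which the boundaries agree and at which the conormals agree.
\item[(b)] CMC surfaces are real analytic.
\item[(c)] A connected, properly embedded surface without boundary in a manifold diffeomorphic to $\R^3$ has exactly two complementary components, one on each side.
\end{itemize}

\subsection{Invariant graphs}

Let $r$ be the distance to a point of $\hh$. For $0<h\le\frac12$ define $u_h(r)$ by
\begin{equation}\label{eq:u}
u_h(0)=0,\qquad \frac{u_h'}{\sqrt{1+(u_h')^2}}=2h\tanh\frac r2 .
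\end{equation}
This function is smooth on $\hh$, increases to $+\infty$ with $r$, and satisfies $\Q(u_h)=2h(\cosh r-1)'/\sinh r=2h$. Its graph is the usual rotational example~\cite{NSST}.

Fermi coordinates $(s,y)\in\R^2$ about a geodesic $\{s=0\}$ put the metric of $\hh$ in the form $ds^2+\cosh^2s\,dy^2$. In the upper halfplane model, with the imaginary axis as the geodesic, $y=\log|z|$. Both coordinates are $1$-Lipschitz, and the maps $y\mapsto y+c$ and $s\mapsto-s$ are isometries. For $\lambda\ge1$ define the even function $v_\lambda(s)\geq0$ on $\{\lambda|\tanh s|<1\}$ by
\[
v_\lambda(0)=0,\qquad \frac{v_\lambda'}{\sqrt{1+(v_\lambda')^2}}=\lambda\tanh s .
\]
Then $\Q(v_\lambda)=\lambda(\sinh s)'/\cosh s=\lambda$. For $\lambda>1$ the graph is half of a horizontal cylinder. For $\lambda=1$ we get Sa Earp's entire solution $v_1=\cosh s-1$~\cite{Sa}, which is also a barrier in~\cite{HMR}.

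\begin{lemma}\label{lem:max}
Let $\Sigma$ be a surface with $H\le h$, and let $U\subset\Sigma\setminus\partial\Sigma$ be a nonempty open set with compact closure in $\Sigma$. If $\Q(w)\ge2h$ near $\pi(\overline U)$, then the maximum of $t+w$ on $\overline U$ is attained on $\partial U=\overline U\setminus U$.
\end{lemma}

\begin{proof}
Otherwise the maximum points form a compact set $Z\subset U$. At a point of $Z$ the vector $\partial_t+Dw$ is normal to $\Sigma$, so $\Sigma$ is locally a graph $t=-v$. We have $\Q(v)\le2h\le\Q(w)$, so $w-v$ is locally constant by~(a). Thus $\pi(Z)$ is nonempty, open and compact in $\hh$, which is absurd.
\end{proof}

Taking $w=\cosh s$, we see that there is no closed surface with $H\le\frac12$.

\subsection{Surfaces between two vertical planes}

\begin{proposition}\label{prop}
For each $L>0$ there is $\ell>1$ with the following property. If $\Sigma\subset\Sl_L$ is properly embedded, $H\le\frac12$ and $|y|\ge\ell$ on $\partial\Sigma$, then every component of $\Sigma\cap\{|y|<\ell\}$ that meets $\{y=0\}$ is unbounded.
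\end{proposition}

\begin{proof}
Suppose that $U$ is a bounded component meeting $\{y=0\}$. Then $\overline U$ is compact and $|y|=\ell$ on $\partial U$.

We first bound $s$. There is a closed halfplane in $\{|y|<1,\ s>0\}$ whose boundary geodesic is orthogonal to $\{y=0\}$, say at $(s_0,0)$. In the upper halfplane model one can take the halfdisk with diameter $[e^{-1/2},e^{1/2}]$. Let $p\in U$ satisfy $|y(p)|\le\ell-1$ and $s(p)>s_0$. Translate the halfplane by $y(p)$, and let $d$ be the signed distance to its boundary, positive inside. The translated halfplane misses $\pi(\partial U)$, and $\Q(\cosh d)=1$. Hence Lemma~\ref{lem:max}, applied to $U\cap\{d>0\}$, gives
\[
\cosh(s(p)-s_0)=\cosh d(p)\le L+1 .
\]
Arguing symmetrically for $s<-s_0$, we obtain $|s|\le s_1$ on $U\cap\{|y|\le\ell-1\}$, where $s_1$ depends only on $L$.

Now fix $\lambda>1$ with $\lambda\tanh s_1<1$, and set
\[
w=v_\lambda(s)-\bigl(L+v_\lambda(s_1)+1\bigr)\frac{y^2}{(\ell-1)^2}.
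\]
On the rectangle $\{|s|\le s_1,\ |y|\le\ell-1\}$, the first and second partial derivatives of $w-v_\lambda$ tend uniformly to $0$ as $\ell\to\infty$. The expression $\Q(w)$ is a continuous function of $s$ and of the first and second partial derivatives of $w$. So $\Q(w)>1$ on the rectangle once $\ell$ is large in terms of $L$. But $t+w\ge0$ on $U\cap\{y=0\}$, while $t+w\le-1$ on $U\cap\{|y|=\ell-1\}$. This contradicts Lemma~\ref{lem:max} for $U\cap\{|y|<\ell-1\}$.
\end{proof}

\subsection{The height and the angle function}

This subsection is not needed for the Slab Theorem. We write $\nabla$ and $\Delta$ for the gradient and Laplacian of a surface. The first lemma is a form of Omori's principle~\cite{Om}.

\begin{lemma}\label{lem:omori}
Let $\Sigma$ be properly embedded, without boundary, with $H\le\frac12$. Let $F:\Sigma\to\R$ be smooth and bounded below, and let $p_n\in\Sigma$ satisfy $F(p_n)\le c$. Then there are $q_n\in\Sigma$ with $F(q_n)\le c$ and
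\begin{equation}\label{eq:omori}
|\nabla F(q_n)|\to0,\qquad \liminf\Delta F(q_n)\ge0 .
\end{equation}
If $(p_n)$ diverges, then $(q_n)$ can be chosen divergent, and in this case $\Sigma$ may have compact boundary.
\end{lemma}

\begin{proof}
Let $\psi_n=\log\cosh\dist(p_n,\cdot)$, with the distance of $\hr$. The sectional curvatures lie in $[-1,0]$, so the ambient Hessian of $\psi_n$ is at most the metric. Hence $|\nabla\psi_n|\le1$ and $\Delta\psi_n\le2+2H\le3$. Take positive numbers $\varepsilon_n\to0$. By properness, $F+\varepsilon_n\psi_n$ attains its minimum at some $q_n$, and $F(q_n)+\varepsilon_n\psi_n(q_n)\le c$. If $q_n$ is an interior point, then $|\nabla F(q_n)|\le\varepsilon_n$ and $\Delta F(q_n)\ge-3\varepsilon_n$.

When $(p_n)$ diverges, choose $\varepsilon_n=\dist(p_1,p_n)^{-1/2}$ for large $n$. Since $\dist(p_n,q_n)=O(1/\varepsilon_n)$, the points $q_n$ diverge, and so they are eventually interior.
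\end{proof}

\begin{lemma}\label{lem:angle}
Let $\Sigma$ have constant mean curvature $H>0$. Let $k$ be a smooth positive function on a compact interval that contains $1$ and the values of $\nu$. Put
\[
F_k=t-\int_\nu^1\frac{d\xi}{k(\xi)} .
\]
If $F_k$ satisfies \eqref{eq:omori} and $\nu(q_n)\to\mu\in(-1,1)$, then, with $k$ and $k'$ evaluated at $\mu$,
\[
B_k(\mu):=(1-\mu^2)kk'+\mu\bigl(2k^2-6Hk+\mu^2+4H^2-1\bigr)\le0 .
\]
\end{lemma}

\begin{proof}
Let $A$ be the shape operator. We have the standard identities (see~\cite{Ma})
\[
|\nabla t|^2=1-\nu^2,\quad \Delta t=2H\nu,\quad \nabla\nu=-A\nabla t,\quad \Delta\nu=-(|A|^2-1+\nu^2)\nu .
\]
Thus $k\nabla F_k=k\nabla t-A\nabla t$, and this tends to $0$ along $(q_n)$. The operator $A$ is symmetric with trace $2H$. So, in orthonormal bases starting with $\nabla t/|\nabla t|$, it converges to $\operatorname{diag}(k,2H-k)$. It follows that
\[
k\,\Delta F_k=2Hk\nu-(|A|^2-1+\nu^2)\nu-\frac{k'}{k}|A\nabla t|^2
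\]
converges to $-B_k(\mu)$ along $(q_n)$.
\end{proof}

\section{Slab Theorem}

We prove the following stronger statement, in which $H$ may vary.

\begin{theorem}\label{thm:slab}
Let $E\cong\mathbb S^1\times[0,+\infty)$ be properly embedded in $\hr$, with $H_0\le H\le\frac12$ for some constant $H_0>0$. Then $E$ is not contained in $\Sl_L$ for any $L>0$.
\end{theorem}

This gives both assertions of the Slab Theorem, because a surface of finite topology with $H\le\frac12$ is not closed and therefore has an annular end.

\begin{proof}
Suppose that $E\subset\Sl_L$. Put $u=u_{H_0/2}$ and fix $\rho$ with $u(\rho)>L$.

\begin{claim}\label{cl:even}
Let $\Sigma\subset E$ be a compact subsurface, and let $x\in\hh$ be at distance at least $\rho$ from $\pi(\partial\Sigma)$. If the line $\{x\}\times\R$ is transverse to $\Sigma$, then it meets $\Sigma$ an even number of times.
\end{claim}

Let $r=\dist(x,\cdot)$, and let $Z=\{r<\rho\}\subset\hr$. If the number is odd, then some component $\Sigma'$ of $\Sigma\cap Z$ meets the line an odd number of times. By~(c), $\Sigma'$ separates $Z\cap\{t>L\}$ from $Z\cap\{t<0\}$ in $Z$. After applying $t\mapsto L-t$ if necessary, $N$ points to the side containing $Z\cap\{t>L\}$.

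On $\Sigma'$ the function $t-u(r)$ is nonnegative where $r=0$ and negative where $r$ is close to $\rho$. So it attains a maximum at some $p\in\Sigma'$, near which $\Sigma'$ is the graph of a function $f$. The open vertical ray above $p$ misses $\Sigma'$, so $N(p)$ points upwards. Hence $\Q(f)=2H>H_0=\Q(u)$, although $f-u$ has a local maximum. This contradicts~(a) and proves Claim~\ref{cl:even}.

\medskip

Let $\ell$ be given by Proposition~\ref{prop}, and put $b=\ell+\rho$. By properness $\pi(E)$ accumulates at a point of $\partial_\infty\hh$. Placing this point at $\infty$ in the upper halfplane model, we get Fermi coordinates in which $y$ is unbounded above on $E$. After adding a constant to $y$, we may assume that $y<-2b$ on $\partial E$ and that $0$ is a regular value of $y|_E$.

Since $E$ is connected, there is an arc $\beta\subset E\setminus\partial E$ from a point $p_-$ with $y=-b$ to a point $p_+$ with $y=b$. Let $U_\pm$ be the component of $E\cap\{|y\mp b|<\ell\}$ containing $p_\pm$. These two sets are unbounded by Proposition~\ref{prop}, and $|y|>\rho$ on them.

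Choose $m>\rho+\max_\beta|s|$ such that $\pm m$ are regular values of $s$ on the curve $E\cap\{y=0\}$. Let
\[
\sigma=\{|s|\le m,\ y=0\}\subset\hh ,
\]
and let $x_\pm$ be the endpoints of this segment. The vertical lines over $x_\pm$ are transverse to $E$. For large $j$, the connected set $E'=\mathbb S^1\times[j,+\infty)\subset E$ projects outside the $\rho$-neighborhood of $\sigma$. It meets both $U_+$ and $U_-$, as they are unbounded. We can therefore close $\beta$ to a loop $\Gamma$ by a path in $U_+\cup E'\cup U_-$. The curve $\pi(\Gamma)$ stays at distance greater than $\rho$ from $x_\pm$.

Put $\Gamma$ in general position in $E$. Its crossings with $\sigma\times\R$ are exactly the crossings of $\beta$ with $\{y=0\}$, so their number is odd. Split $\Gamma$ at its double points into Jordan curves. One of them, $\Gamma'$, still crosses $\sigma\times\R$ an odd number of times. As $E$ is an annulus, either $\Gamma'$ or $\Gamma'\cup\partial E$ is the boundary of a compact subsurface $\Sigma\subset E$.

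Now count the endpoints of the compact $1$-manifold $\Sigma\cap(\sigma\times\R)$. An odd number of them lie on $\Gamma'$, and none on $\partial E$. By Claim~\ref{cl:even}, an even number lie over each of $x_+$ and $x_-$. The total is odd, which is impossible.
\end{proof}

\section{Halfspace Theorem}

\begin{theorem}\label{thm:half}
Let $M\subset\hh\times[0,+\infty)$ be a connected, properly embedded surface without boundary, of finite topology and constant mean curvature $0<H\le\frac12$. Then $M$ is a graph over a simply connected domain $\Omega\subset\hh$, and $\Omega=\hh$ if $H=\frac12$.
\end{theorem}

\begin{proof}
The main point is to show that $\nu>0$. Put $a=\sqrt{1-4H^2}\in[0,1)$. By~\eqref{eq:u}, the angle function of the graph of $-u_H$ has range $[-1,-a)$.\footnote{In Section 2.3 of the arXiv version of~\cite{HMR}, the rotational graphs are said to become vertical at infinity. This holds only for $H=\frac12$, and we do not use it.} Far out in each slab, we will exclude these values of $\nu$ by comparison with this graph, and the values in $[-a,0]$ by Lemma~\ref{lem:angle}. Alexandrov reflection will then apply as in the compact case.

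For $x\in\hh$ let $\phi=\phi_x=t+u_H(\dist(x,\cdot))$. This function is nonnegative and proper on $M$. Its level surfaces in $\hr$ have mean curvature $H$, with $\vec H$ pointing downwards. Call $p\in M$ a \emph{downward tangency} of $\phi$ if it is a critical point of $\phi|_M$ and $\nu(p)<0$.

Such a point is a saddle. Indeed, near $p$ the surface $M$ is a graph $t=-v$ with $\Q(v)=2H$, and $\phi|_M=u_H-v$. This difference is not constant, for otherwise $M$ would be a level surface of $\phi$ by~(b), and these are unbounded below. It solves a linear elliptic equation without zeroth order term. So, in suitable linear coordinates, the leading term in the Taylor series of $\phi|_M-\phi(p)$ is a harmonic polynomial of degree at least~$2$. Hence four short arcs issue from $p$ on which, in cyclic order, $\phi-\phi(p)$ is negative, positive, negative and positive.

Let $c\le+\infty$, and let $R$ be a component of $M\cap\{\phi<c\}$. By~(c), $R$ divides $\{\phi<c\}\cong\R^3$ into two components. Let $R^+$ be the one that does not contain the connected set $\{\phi<c,\ t<0\}$. Then
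\begin{equation}\label{eq:side}
\text{each point of $R^+$ lies above a point of $R$, and $N$ points into $R^+$ along $R$.}
\end{equation}
For the first assertion, follow the downward vertical ray. For the second, take a minimum point $q$ of $\phi|_R$. It is a critical point but not a saddle, so $\nu(q)>0$. The open vertical ray below $q$ misses $R$, so it lies outside $R^+$. This proves~\eqref{eq:side}. The case $c=+\infty$ defines $M^+$.

The next claim condenses Claims 2 and 3 of~\cite{HMR} and the paragraph after them.

\begin{claim}\label{cl:loop}
A downward tangency $p$ of $\phi$ lies on a Jordan curve in $M\cap\{\phi\le\phi(p)\}$ that bounds no disk in $M$.
\end{claim}

Put $c=\phi(p)$, and let $R_1,R_2$ be the components of $M\cap\{\phi<c\}$ containing the two negative arcs. In a small box around $p$, both $M$ and $\{\phi=c\}$ are graphs, and the region $V$ below both of them is connected. Along the negative arcs $N$ points into $V$, so $V\subset R_1^+\cap R_2^+$. Both $R_i$ meet $\overline V$. If $R_1\ne R_2$, it follows that $R_2\subset R_1^+$ and $R_1\subset R_2^+$. Then~\eqref{eq:side} gives $\min_{R_1}\phi<\min_{R_2}\phi<\min_{R_1}\phi$.

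Hence $R_1=R_2$, and initial pieces of the negative arcs close up to a Jordan curve in $R_1\cup\{p\}$. A disk bounded by this curve would contain the beginning of a positive arc, contrary to Lemma~\ref{lem:max} with $h=H$. This proves Claim~\ref{cl:loop}.

\begin{claim}\label{cl:liminf}
If $p_n\in M$ is a divergent sequence of bounded height, then $\liminf\nu(p_n)\ge-a$.
\end{claim}

Suppose that $\nu(p_n)\le-a-\delta$ along a subsequence, with $\delta>0$. The equation $2H\tanh(r_n/2)=\sqrt{1-\nu(p_n)^2}$ then defines a bounded sequence $r_n\geq0$. Let $x_n$ be the point at distance $r_n$ from $\pi(p_n)$ in the direction of the horizontal part of $N(p_n)$. By~\eqref{eq:u}, $p_n$ is a downward tangency of $\phi_{x_n}$. The values $\phi_{x_n}(p_n)$ are bounded. So the Jordan curves $\alpha_n\ni p_n$ given by Claim~\ref{cl:loop} have height and diameter at most some constant $C$.

These curves diverge and bound no disks. After passing to a subsequence, they are disjoint essential curves in one annular end of $M$. Thus $\alpha_1\cup\alpha_n$ bounds a compact annulus $\mathcal A_n$. Choose Fermi coordinates in which $\pi(p_1)=(0,-d_n)$ and $\pi(p_n)=(0,d_n)$, where $d_n\to+\infty$. On $\partial\mathcal A_n$ we have $|s|\le C$ and $|y|\ge d_n-C$. Lemma~\ref{lem:max} with $w=\cosh s$ gives $\mathcal A_n\subset\Sl_L$ for $L=C+\cosh C$. Since $\mathcal A_n$ is compact and meets $\{y=0\}$, this contradicts Proposition~\ref{prop} for large $n$. This proves Claim~\ref{cl:liminf}.

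\begin{claim}\label{cl:compact}
For every $T>0$, the set $K=\{p\in M:\ \nu(p)\le0,\ t(p)\le T\}$ is compact.
\end{claim}

Take $k(\mu)=\mu+\sqrt{\mu^2+\varepsilon^2}$ on $[-1,1]$, with $0<\varepsilon\le3H$. Then $k$ and $k'$ are positive, and we check that $B_k>0$ on $[-a,1)$. For $-a\le\mu\le0$ we have $k\le3H$ and $\mu^2+4H^2-1\le0$, so $B_k\ge(1-\mu^2)kk'>0$. For $0<\mu<1$ we have $k\ge2\mu$ and $kk'=k^2/\sqrt{\mu^2+\varepsilon^2}\ge4\mu$, so
\[
B_k/\mu\ \ge\ 3-3\mu^2+2k^2-3k\ \ge\ k^2-3k+3\ >\ 0 .
\]

Since $k(\xi)\le2\xi+\varepsilon$ for $\xi\ge0$, we can fix $\varepsilon$ so small that $\int_0^1d\xi/k\ge T+1$. Then $F_k\le-1$ on $K$. If the closed set $K$ is not compact, Lemma~\ref{lem:omori} gives a divergent sequence $q_n$ satisfying~\eqref{eq:omori} and $F_k(q_n)\le-1$. As $t\ge0$, this inequality bounds $t(q_n)$ and keeps $\nu(q_n)$ away from $1$. By Claim~\ref{cl:liminf}, a subsequence of $\nu(q_n)$ converges to some $\mu\in[-a,1)$. This contradicts Lemma~\ref{lem:angle} and proves Claim~\ref{cl:compact}.

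\begin{claim}\label{cl:positive}
We have $\nu>0$ on $M$.
\end{claim}

Suppose not. We use Alexandrov reflection, in the midpoint form of~\cite{KKS}. Consider all pairs of points $(x,t_1),(x,t_2)\in M$ with $t_1\le t_2$ and $\nu(x,t_2)\le0$. By Claim~\ref{cl:compact}, some pair minimizes $t_1+t_2$. For this pair write $2\tau=t_1+t_2$ and $q=(x,t_2)$. Let $M^*$ be the reflection of $M$ in $\{t=\tau\}$, so that $q\in M\cap M^*$.

Pairs of equal points are allowed, so $\nu>0$ on $M\cap\{t<\tau\}$. The upward vertical ray from a point of $M$ at height $t'<\tau$ therefore enters $M^+$. If it meets $M$ again, then $\nu\le0$ at the first such point, whose height is thus at least $2\tau-t'$. Consequently
\[
M^*\cap\{t\ge\tau\}\subset\overline{M^+}.
\]

If $t_1<t_2$, then $M^*$ touches $M$ from one side at $q$. The mean curvature vector of $M^*$ points downwards there and $\nu(q)\le0$, so the two mean curvature vectors agree. If $t_1=t_2$, then no point of $M$ lies below $q$, so~\eqref{eq:side} rules out $\nu(q)<0$. Hence $\nu(q)=0$, and the parts of $M$ and $M^*$ in $\{t\ge\tau\}$ touch at the boundary point $q$ as in~(a). In both cases (a) and (b) give $M=M^*$. Then $0\le t\le2\tau$ on $M$, contrary to the Slab Theorem. This proves Claim~\ref{cl:positive}.

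\medskip

An upward vertical line now enters $M^+$ whenever it meets $M$, so it meets $M$ at most once. Thus $M$ is the graph of a smooth function $f\ge0$ on a domain $\Omega$.

To see that $\Omega$ is simply connected, we argue as in~\cite{ABD}. Let $G\subset\hh$ be a compact disk bounded by a smooth Jordan curve in $\Omega$, and let $r$ be the distance to a fixed point of $\hh$. On $M_G=M\cap(G\times\R)$ the function
\[
\Delta\cosh r=(1+\nu^2)\cosh r+2H\langle N,D\cosh r\rangle\ge e^{-r}
\]
has a positive lower bound. By Lemma~\ref{lem:omori} with $F=-\cosh r$, the surface $M_G$ contains no divergent sequence. So $\Omega\cap G$ is compact as well as open in $G$, and $G\subset\Omega$.

Finally let $H=\frac12$. Take $k(\mu)=2(\mu+\varepsilon)^2$ on $[0,1]$, with $\varepsilon>0$. Since $k'>4\mu$ and $k\ge2\mu^2$, for $0\le\mu<1$ we have
\[
B_k>k\mu\bigl(4(1-\mu^2)+2k-3\bigr)\ge0 .
\]
If $F_k(p)<0$ at some point $p$, apply Lemma~\ref{lem:omori} with $p_n=p$ and $c=F_k(p)$. Again $\nu(q_n)$ stays away from $1$, and Lemma~\ref{lem:angle} is contradicted. Hence $F_k\ge0$ on $M$. Letting $\varepsilon\to0$ gives
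\[
\sqrt{1+|Df|^2}=\frac1\nu\le1+2f .
\]
So $f$ is bounded along every path of finite length in $\Omega$. By properness, $f$ would tend to $+\infty$ at any point of $\partial\Omega$. Therefore $\Omega=\hh$.
\end{proof}

\end{document}
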